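\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem*{statement}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\L{\mathcal{L}}
\def\ii{\mathbf{i}}

\title{Transfer matrices of purely cylindrical electrical networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lam and Pylyavskyy that a purely cylindrical electrical network is determined by its universal response matrix, up to the symmetric group action generated by the electrical $R$-matrix. The response matrix determines a transfer matrix for discrete holomorphic functions. This matrix has one factor for each layer of the network, and the first factor can be read off at a pole. The Yang--Baxter relation and the exact number of solutions of the inverse problem follow from the same argument.
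\end{abstract}

\maketitle

\section{Introduction}

The {\it response matrix} of a network of resistors sends voltages at the boundary vertices to the resulting boundary currents. The {\it inverse problem} asks for the conductances of the edges, given this matrix. For networks in a disk it was solved by Curtis--Ingerman--Morrow \cite{CIM} and by Colin de Verdi\`ere--Gitler--Vertigan \cite{dVGV}: when the underlying graph is critical, the solution is unique.

\medskip

Lam and Pylyavskyy \cite{LP} took up the problem on a cylinder, using the response matrix of the universal cover as data. Their basic examples are the ``purely cylindrical'' networks $N(m)$, made of $m$ zigzag layers. Each layer has a numerical invariant, its {\it radius}, and a birational map called the {\it electrical $R$-matrix} acts on any two adjacent layers. We reprove their main theorem \cite[Theorem 6.2]{LP} in the following form, which includes the count in the non-generic cases.

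\begin{statement}
Consider positive conductances on $N(m)$.
\begin{enumerate}
\item The electrical $R$-matrices generate an action of the symmetric group $S_m$.
\item Two sets of conductances have the same universal response matrix if and only if they lie in the same orbit.
\item The radii give a bijection from an orbit to the set of rearrangements of any one of its sequences of radii. In particular, the inverse problem generically has $m!$ solutions.
\end{enumerate}
\end{statement}

The proof in \cite{LP}, the only earlier one for general $m$ that we know, expresses a conductance as a double limit of ratios of grove generating functions. It uses the polynomials of Kenyon and Wilson \cite{KW}, bounds on their coefficients, and a surgery on groves. The group action is constructed separately, by means of negative conductances and the tetrahedron relation.

Our proof is linear algebra. We adjoin to a harmonic function its conjugate, and continue the pair across the network. The $k$-th layer then acts by the matrix
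$$
T_k(t)=(1-t\Gamma_kS)^{-1}(\Gamma_k+tS),
$$
where $S$ is a cyclic shift and $\Gamma_k$ is a diagonal matrix listing the conductances of the layer or their reciprocals. A dimension count shows that the universal response matrix determines $T=T_1\cdots T_m$ (Proposition \ref{P:LT}). Positivity prevents cancellation in this product, so its poles give the radii, and a single column at the pole of $T_1$ gives $\Gamma_1$ (Proposition \ref{P:factor}). This works for every ordering of the radii, with or without repetitions. Of the $R$-matrix we then need only that it preserves the response and exchanges two radii, which we check directly (Proposition \ref{P:R}). No result of \cite{LP} is assumed.

\medskip

The ingredients have the following sources. The $R$-matrix and its formula are from \cite{LP}. Up to normalization, the two factors of $T_k$ are a {\it curl} and a {\it whirl} in the sense of \cite{LP2}, and extracting a curl at a pole is a finite version of the ASW factorization developed there, which goes back to Aissen--Schoenberg--Whitney \cite{ASW}. That factorization served in \cite{LP} as an analogy. The point of this paper is that it applies literally, to a matrix computed from the response.

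Discrete holomorphic functions are classical; see Duffin \cite{Duf} and Mercat \cite{Mer}. The sign pattern that makes harmonic continuation positive appears in Curtis--Morrow \cite{CM} and Ingerman \cite{Ing}. Jekel \cite{Jek2} treats boundary data as linear relations composed layer by layer, and Kenyon \cite{Ken} studies Laplacians on an annulus twisted by a monodromy parameter. Deducing the Yang--Baxter relation from uniqueness of a matrix factorization is a standard device \cite{Ode,Ves}. Finally, $N(2)$ is the ``$n$-gon in $n$-gon'' network, whose two-to-one behavior for the ordinary response matrix was studied by French--Pan \cite{FP} and Jekel \cite{Jek1}. Like French and Pan, we handle it by replacing stars with complete graphs.

\section{Electrical networks}

\subsection{The networks $N(m)$}
Fix $m,n\geq 1$. The universal cover of $N(m)$ has vertices $M_i^{(k)}$, for $0\leq k\leq m$ and $i\in\Z$. For $1\leq k\leq m$, its $k$-th {\it layer} consists of the {\it high} edges $M_i^{(k-1)}M_{i-1}^{(k)}$ and the {\it low} edges $M_i^{(k-1)}M_i^{(k)}$. The vertices with $k\in\{0,m\}$ form the {\it boundary} $\partial$, and the others are {\it interior}. The graph $N(m)$ is the quotient by $i\mapsto i+n$.

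By a {\it network} we mean an assignment of positive conductances to the edges of $N(m)$. We always work on the cover, where the conductances are $n$-periodic in $i$. The {\it radius} $R_k$ is the product of the $n$ high conductances in the $k$-th layer of $N(m)$, divided by the product of the $n$ low ones.

The {\it Kirchhoff matrix} $K$ of the cover is defined by
$$
(Ku)(x)=\sum_{y\sim x}w_{xy}\,\bigl(u(y)-u(x)\bigr),
$$
where $w_{xy}$ is the conductance of the edge $xy$. A complex function $u$ on the vertices is {\it harmonic} if $Ku$ vanishes at all interior vertices.

\subsection{Universal response matrix}
Exhaust the interior vertices by an increasing sequence of finite sets $U$. For $x,y\in\partial$ put
\begin{equation}\label{E:L}
\L_{xy}=\lim_U\,\bigl(K_{xy}-K_{x,U}\,K_{U,U}^{-1}\,K_{U,y}\bigr).
\end{equation}
The expression under the limit is an entry of the response matrix of a finite truncation with interior $U$, so $\L$ is the {\it universal response matrix} of \cite[Section 5.1]{LP}. The following is a standard fact about random walks.

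\begin{lemma}\label{L:bounded}
The limit \eqref{E:L} exists and is independent of the exhaustion, and the rows of $\L$ are absolutely summable. Every bounded function $\phi$ on $\partial$ has a unique bounded harmonic extension $u$, and $\L\phi=(Ku)|_\partial$.
\end{lemma}

\begin{proof}
Consider the random walk that leaves a vertex along an edge chosen with probability proportional to its conductance, stopped on reaching $\partial$. If all conductances lie in $[1/r,r]$, then from any vertex the walk stops within $m$ steps with probability at least $(4r^2)^{-m}$. Hence it stops almost surely. Let $H(z,y)$ be the probability that the walk from $z$ stops at $y$.

Conditioning on the first step shows that $u(z)=\sum_yH(z,y)\phi(y)$ is a bounded harmonic extension of $\phi$. It is the only one, since the expectation of a bounded harmonic function along the walk is constant in time.

For $z\in U$, the $z$-th entry of $-K_{U,U}^{-1}K_{U,y}$ is the probability that the walk from $z$ first leaves $U$ at $y$, again by conditioning on the first step. As $U$ grows, this increases to $H(z,y)$. Therefore $\L_{xy}=\sum_zK_{xz}H(z,y)$. This is a finite sum and $\sum_yH(z,y)=1$, so the remaining claims follow.
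\end{proof}

\section{Electrical $R$-matrix}

\subsection{The transformation}
On the cover of $N(2)$, write $i$ for $M^{(0)}_i$ and $i'$ for $M^{(2)}_i$. Following \cite{LP}, let the edges from $M_i^{(1)}$ to the four vertices
$$
i,\qquad (i-1)',\qquad i+1,\qquad i'
$$
have conductances $b_i$, $d_i$, $a_{i+1}$, $c_{i+1}$, in this order, and let $\sigma_i$ be their sum. Then $R_1=\prod a_i/\prod b_i$ and $R_2=\prod d_i/\prod c_i$, with products taken over one period. Set
$$
Q=\prod_{i=1}^n b_id_i-\prod_{i=1}^n a_ic_i,\qquad
\kappa_i=\sum_{j=i}^{i+n-1}\sigma_j\prod_{l=i+1}^{j}a_lc_l\prod_{l=j+1}^{i+n-1}b_ld_l .
$$
In the difference below all terms cancel except the first term of $\kappa_i$ and the last term of $\kappa_{i+1}$, which gives
\begin{equation}\label{E:kappa}
b_id_i\kappa_i-a_{i+1}c_{i+1}\kappa_{i+1}=\sigma_iQ .
\end{equation}
We may therefore define
\begin{equation}\label{E:tau}
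\tau_{i+1}=b_id_i\kappa_i-(b_i+d_i)Q=a_{i+1}c_{i+1}\kappa_{i+1}+(a_{i+1}+c_{i+1})Q .
\end{equation}
Clearly $\kappa_i>0$. Also $\tau_{i+1}>0$, by the first expression if $Q\leq0$ and by the second if $Q\geq0$. The {\it electrical $R$-matrix} replaces $a_i,b_i,c_i,d_i$ by the positive numbers
\begin{equation}\label{E:R}
a_i'=\frac{\tau_i}{c_i\kappa_i},\qquad
b_i'=\frac{\tau_{i+1}}{d_i\kappa_i},\qquad
c_i'=\frac{\tau_i}{a_i\kappa_i},\qquad
d_i'=\frac{\tau_{i+1}}{b_i\kappa_i}.
\end{equation}
For a network on $N(m)$ and $1\leq k<m$, let $s_k$ denote this transformation applied to layers $k$ and $k+1$.

\begin{remark}
The polynomials $Q,\kappa_i,\tau_i$ are those of \cite[Section 4.1]{LP}, and \eqref{E:R} is the map obtained there by pushing an extra edge around the cylinder. Indeed, by \eqref{E:tau}, two star-triangle moves carry an edge of conductance $Q/\kappa_i$ between $i$ and $(i-1)'$ to one of conductance $Q/\kappa_{i-1}$ between $i-1$ and $(i-2)'$, and leave behind $a_i',c_i',b_{i-1}',d_{i-1}'$. We name each new conductance after the edge it occupies. The formula printed in \cite[Theorem 4.3]{LP} has the names $a',c'$ interchanged, and likewise $b',d'$.
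\end{remark}

\subsection{Invariance of the response}

\begin{prop}\label{P:R}
The map $s_k$ preserves $\L$, exchanges $R_k$ with $R_{k+1}$, and fixes the other radii.
\end{prop}

\begin{proof}
From \eqref{E:R} we get $\prod a_i'/\prod b_i'=\prod d_i/\prod c_i$ and $\prod d_i'/\prod c_i'=\prod a_i/\prod b_i$. This proves the claim about radii.

Suppose $u$ is harmonic at the center of a star whose edges have conductances $w_x$, with sum $\sigma$. The star then contributes $\sum_y(w_xw_y/\sigma)(u(y)-u(x))$ to $Ku$ at its leaf $x$. So it acts as the complete graph on its leaves, with conductances $w_xw_y/\sigma$. Replace every star of the cover of $N(2)$ in this way, and add the conductances of parallel edges. We claim that the result is unchanged by \eqref{E:R}.

In the star at $M_i^{(1)}$, the conductances $b_i,d_i$ are multiplied by $\lambda$ and $a_{i+1},c_{i+1}$ by $\mu$, where by \eqref{E:tau}
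$$
\frac1\lambda=\frac{b_id_i\kappa_i}{\tau_{i+1}}=1+\frac{(b_i+d_i)Q}{\tau_{i+1}},\qquad
\frac1\mu=\frac{a_{i+1}c_{i+1}\kappa_{i+1}}{\tau_{i+1}}=1-\frac{(a_{i+1}+c_{i+1})Q}{\tau_{i+1}}.
$$
Thus $(b_i+d_i)/\mu+(a_{i+1}+c_{i+1})/\lambda=\sigma_i$, that is, $\sigma_i'=\lambda\mu\sigma_i$. So the four edges from $\{i,(i-1)'\}$ to $\{i+1,i'\}$ keep their conductances. For the other two edges, \eqref{E:kappa} gives
$$
\frac{b_i'd_i'}{\sigma_i'}=\frac\lambda\mu\,\frac{b_id_i}{\sigma_i}=\frac{b_id_i}{\sigma_i}-\frac Q{\kappa_i},\qquad
\frac{a_{i+1}'c_{i+1}'}{\sigma_i'}=\frac\mu\lambda\,\frac{a_{i+1}c_{i+1}}{\sigma_i}=\frac{a_{i+1}c_{i+1}}{\sigma_i}+\frac Q{\kappa_{i+1}}.
$$
Hence the total conductance $b_id_i/\sigma_i+a_ic_i/\sigma_{i-1}$ between $i$ and $(i-1)'$ is unchanged as well, and the claim holds.

Now let $u$ be a bounded harmonic function for a network $G$ on $N(m)$. Redefine it at each vertex $M_i^{(k)}$ to be the average of its neighbors, weighted by the conductances of $s_kG$. By the claim, the new function is harmonic for $s_kG$ and has the same boundary values and boundary currents as $u$. It is bounded, so Lemma \ref{L:bounded} shows that $G$ and $s_kG$ have the same $\L$.
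\end{proof}

\section{Factorization of the transfer matrix}

\subsection{Discrete holomorphic functions}
Draw $M_i^{(k)}$ at the point $(k,-k-2i)$. The vertices are then the points of $\{0,\ldots,m\}\times\Z$ with even coordinate sum. We call the other points of this set {\it faces}. Each unit square $[k-1,k]\times[j-1,j]$ has exactly one diagonal which is an edge: a rising, high edge if $k+j$ is even, and a falling, low edge if $k+j$ is odd. If this edge has conductance $w$, put
$$
\gamma_{k,j}=\begin{cases}w&\text{if the edge is high,}\\ 1/w&\text{if the edge is low.}\end{cases}
$$
These numbers are $2n$-periodic in $j$, they determine the network, and $\prod_{j=1}^{2n}\gamma_{k,j}=R_k$.

Let $\ii=\sqrt{-1}$. A function $f$ on vertices and faces is {\it holomorphic} if in every square
\begin{equation}\label{E:CR}
f(k-1,j)-f(k,j-1)=\ii\,\gamma_{k,j}\bigl(f(k,j)-f(k-1,j-1)\bigr).
\end{equation}
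For either kind of edge, directed from $x$ to $y$, this says that
$$
\ii\,w_{xy}\bigl(f(y)-f(x)\bigr)=f(\text{face to the left of }xy)-f(\text{face to the right of }xy).
$$
Sum this over the edges leaving a vertex $(k,j)$. The two edges of layer $k+1$ contribute $f(k,j+1)-f(k,j-1)$, and the two edges of layer $k$ contribute the negative of this. So the restriction $u$ of $f$ to the vertices is harmonic, and at boundary vertices
\begin{equation}\label{E:current}
\begin{aligned}
\ii\,(Ku)(0,j)&=f(0,j+1)-f(0,j-1),\\
\ii\,(Ku)(m,j)&=f(m,j-1)-f(m,j+1).
\end{aligned}
\end{equation}

\subsection{The transfer matrix}
Let $t$ be a nonzero complex number. We look for holomorphic functions of the form
\begin{equation}\label{E:ansatz}
f(k,j)=\ii^{-k-j}\,t^{-j}\,v_k(j),\qquad v_0,\ldots,v_m\in\C^{\Z/2n\Z}.
\end{equation}
After division by $\ii^{1-k-j}t^{-j}$, equation \eqref{E:CR} becomes
$$
v_{k-1}(j)-t\,v_k(j-1)=\gamma_{k,j}\bigl(v_k(j)+t\,v_{k-1}(j-1)\bigr).
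$$
Let $\Gamma_k$ be the $2n\times2n$ diagonal matrix with entries $\gamma_{k,j}$, and let $(Sv)(j)=v(j-1)$. The equations then read $(1-t\Gamma_kS)v_{k-1}=(\Gamma_k+tS)v_k$. Accordingly we define
$$
T_k(t)=(1-t\Gamma_kS)^{-1}(\Gamma_k+tS),\qquad T(t)=T_1(t)\,T_2(t)\cdots T_m(t),
$$
and call $T$ the {\it transfer matrix}. Its entries are rational functions of $t$. Since $(\Gamma_kS)^{2n}$ is the scalar $R_k$, the matrix $1-t\Gamma_kS$ is invertible whenever $R_kt^{2n}\neq1$.

\begin{prop}\label{P:LT}
The universal response matrix determines the transfer matrix.
\end{prop}

\begin{proof}
Take $|t|=1$ with $(\ii t)^{2n}\neq1$ and $R_kt^{2n}\neq1$ for all $k$. Through \eqref{E:ansatz}, a pair $(v_0,v_m)$ defines a bounded function $f$ on the columns $k=0$ and $k=m$. Let $\phi$ be its restriction to $\partial$. Let $W$ be the vector space of pairs for which \eqref{E:current} holds with $\L\phi$ in place of $Ku$. This space depends only on $\L$ and $t$.

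For any $v_m$, the recursion $v_{k-1}=T_k(t)v_k$ gives a bounded holomorphic function. By Lemma \ref{L:bounded}, therefore, $W$ contains the graph $\{(T(t)v,v)\}$, which has dimension $2n$.

On the other hand, $\phi$ involves only $2n$ of the coordinates of $(v_0,v_m)$, and it determines an element of $W$. Indeed, if $\phi=0$ then by \eqref{E:current} $f$ is constant on the faces of each of the two columns. Both constants vanish, because $f(k,j+2n)=(\ii t)^{-2n}f(k,j)$. Hence $\dim W\leq2n$, and $W$ is the graph of $T(t)$.

Thus the transfer matrices of two networks with the same $\L$ agree at all but finitely many points of the unit circle. Being rational, they are equal.
\end{proof}

\subsection{Uniqueness of the factors}

\begin{prop}\label{P:factor}
The transfer matrix determines the multiset of radii. Together with the sequence $(R_1,\ldots,R_m)$, it determines $\Gamma_1,\ldots,\Gamma_m$. Explicitly, for any $j$ and $l$,
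\begin{equation}\label{E:recover}
\gamma_{1,j}=\lim_{t\to\rho}\frac{T(t)_{j,l}}{t\,T(t)_{j-1,l}},\qquad\text{where }\rho=R_1^{-1/(2n)}.
\end{equation}
\end{prop}

\begin{proof}
Summing a geometric series, we have
$$
P_k(t):=(1-R_kt^{2n})\,T_k(t)=\sum_{r=0}^{2n-1}(t\Gamma_kS)^r\,(\Gamma_k+tS).
$$
This is a polynomial matrix, and all its entries are strictly positive for $t>0$. The same is then true of $P=P_1\cdots P_m$. As
$$
T(t)=\frac{P(t)}{\prod_k(1-R_kt^{2n})},
$$
the positive poles of any entry of $T$, counted with multiplicity, are exactly the numbers $R_k^{-1/(2n)}$. This proves the first claim.

Next, the matrix
$$
(1-t\Gamma_1S)\,P(t)=(1-R_1t^{2n})\,(\Gamma_1+tS)\,P_2(t)\cdots P_m(t)
$$
vanishes at $t=\rho$. In coordinates, $P(\rho)_{j,l}=\rho\,\gamma_{1,j}\,P(\rho)_{j-1,l}$. The entries of $P(\rho)$ are nonzero, so \eqref{E:recover} follows.

Thus $T$ and $R_1$ determine $\Gamma_1$, and hence $T_1$. Since $T_1(0)=\Gamma_1$ is invertible, $T_1$ is invertible over $\C(t)$, and we know $T_1^{-1}T=T_2\cdots T_m$. Repeating the argument for this product gives $\Gamma_2$, and so on.
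\end{proof}

\section{The inverse problem}

\subsection{Solution for the networks $N(m)$}

We can now prove the theorem stated in the introduction.

\begin{theorem}\label{T:sol}
The maps $s_1,\ldots,s_{m-1}$ generate an action of $S_m$ on the networks on $N(m)$, and its orbits are the fibers of the map $G\mapsto\L(G)$. The radii give a bijection from the orbit of $G$ to the set of rearrangements of $(R_1,\ldots,R_m)$. If the distinct radii of $G$ have multiplicities $m_1,\ldots,m_p$, then exactly
$$
\frac{m!}{m_1!\cdots m_p!}
$$
networks have the same universal response matrix as $G$. Outside the hypersurfaces $R_k=R_l$, $k\neq l$, this number is $m!$.
\end{theorem}

\begin{proof}
By Propositions \ref{P:LT} and \ref{P:factor}, two networks with the same $\L$ have the same radii up to order, and they are equal if their radii occur in the same order.

By Proposition \ref{P:R}, a word in the $s_k$ preserves $\L$ and permutes the radii by the corresponding product of adjacent transpositions. Its effect on a network therefore depends only on this product in $S_m$. So the $s_k$ define an action of $S_m$.

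The orbit of $G$ lies in the fiber through $G$. The radii map this fiber injectively to the set of rearrangements of $(R_1,\ldots,R_m)$, and the orbit already realizes every rearrangement. Hence the orbit is the whole fiber, and the map is a bijection.
\end{proof}

In particular $s_k^2=1$ and $s_ks_{k+1}s_k=s_{k+1}s_ks_{k+1}$. This recovers the facts that the electrical $R$-matrix is an involution and satisfies the Yang--Baxter relation \cite[Proposition 4.4 and Theorem 4.5]{LP}.

\begin{example}
Let $n=1$, $m=2$ and $(a,b,c,d)=(1,2,3,4)$, so that $(R_1,R_2)=(\frac12,\frac43)$. Index rows and columns by $0,1$, and put $h=1+t^2$. Then $\Gamma_1=\mathrm{diag}(\frac12,1)$, $\Gamma_2=\mathrm{diag}(4,\frac13)$, and
$$
T(t)=\frac1{(1-\frac12t^2)(1-\frac43t^2)}
\begin{pmatrix}2h^2+\frac72t^2&\frac53th\\[3pt] \frac{25}3th&\frac13h^2+\frac72t^2\end{pmatrix}.
$$
The ratio $T_{1,0}/(tT_{0,0})$ equals $1$ at the pole $t^2=2$, and $\frac53$ at the pole $t^2=\frac34$. These are the values of $a$ in the two solutions of the inverse problem. The second solution is $(\frac53,\frac54,5,\frac52)$, in agreement with \eqref{E:R}.
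\end{example}

\subsection{Conductances as limits}
On the way to their theorem, Lam and Pylyavskyy show that when $R_1\geq\cdots\geq R_m$, each conductance of the first layer is a limit of ratios of polynomials in the entries of $\L$ \cite[Theorem 5.11]{LP}. This statement also follows from Theorem \ref{T:sol}, for every edge and without denominators. The argument does not produce their particular grove polynomials; our explicit formula is \eqref{E:recover}.

\begin{cor}
For each edge $e$ of $N(m)$ there are real polynomials $p_1,p_2,\ldots$, each in finitely many entries of $\L$, such that $p_r(\L(G))$ converges to the conductance of $e$ for every network $G$ with $R_1\geq\cdots\geq R_m$.
\end{cor}

\begin{proof}
Let $Z_r$ be the compact set of networks with $R_1\geq\cdots\geq R_m$ and all conductances in $[1/r,r]$. By the estimate in the proof of Lemma \ref{L:bounded}, the series expressing $H(z,y)$ as a sum over walks, grouped by length, converges uniformly on $Z_r$. So the functions $\L_{xy}$ are continuous on $Z_r$, and by Theorem \ref{T:sol} they separate its points. The Stone--Weierstrass theorem gives a polynomial $p_r$ in these functions which is within $1/r$ of the conductance of $e$ throughout $Z_r$. Every $G$ as in the statement lies in $Z_r$ for all large $r$.
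\end{proof}

\begin{thebibliography}{dVGV}

\bibitem[ASW]{ASW} M.~Aissen, I.~J.~Schoenberg, and A.~M.~Whitney, On the generating functions of totally positive sequences I, {\it J. Analyse Math.} {\bf 2} (1952), 93--103.

\bibitem[CIM]{CIM} E.~B.~Curtis, D.~Ingerman, and J.~A.~Morrow, Circular planar graphs and resistor networks, {\it Linear Algebra Appl.} {\bf 283} (1998), 115--150.

\bibitem[CM]{CM} E.~B.~Curtis and J.~A.~Morrow, The Dirichlet to Neumann map for a resistor network, {\it SIAM J. Appl. Math.} {\bf 51} (1991), 1011--1029.

\bibitem[dVGV]{dVGV} Y.~Colin de Verdi\`ere, I.~Gitler, and D.~Vertigan, R\'eseaux \'electriques planaires II, {\it Comment. Math. Helv.} {\bf 71} (1996), 144--167.

\bibitem[Duf]{Duf} R.~J.~Duffin, Basic properties of discrete analytic functions, {\it Duke Math. J.} {\bf 23} (1956), 335--363.

\bibitem[FP]{FP} J.~French and S.~Pan, $2^n$ to $1$ graphs, University of Washington Mathematics REU, 2004.

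\bibitem[Ing]{Ing} D.~V.~Ingerman, Spectrum of analytic continuation, arXiv:0806.0655.

\bibitem[Jek1]{Jek1} D.~Jekel, The $N$-gon in $N$-gon network revisited, University of Washington Mathematics REU, 2013.

\bibitem[Jek2]{Jek2} D.~Jekel, Layering $\partial$-graphs and networks, arXiv:1601.00247.

\bibitem[Ken]{Ken} R.~Kenyon, The Laplacian on planar graphs and graphs on surfaces, arXiv:1203.1256.

\bibitem[KW]{KW} R.~Kenyon and D.~Wilson, Boundary partitions in trees and dimers, {\it Trans. Amer. Math. Soc.} {\bf 363} (2011), 1325--1364.

\bibitem[LP]{LP} T.~Lam and P.~Pylyavskyy, Inverse problem in cylindrical electrical networks, {\it SIAM J. Appl. Math.} {\bf 72} (2012), 767--788. Statement numbers refer to arXiv:1104.4998.

\bibitem[LP2]{LP2} T.~Lam and P.~Pylyavskyy, Total positivity in loop groups I: whirls and curls, {\it Adv. Math.} {\bf 230} (2012), 1222--1271; arXiv:0812.0840.

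\bibitem[Mer]{Mer} C.~Mercat, Discrete Riemann surfaces and the Ising model, {\it Comm. Math. Phys.} {\bf 218} (2001), 177--216.

\bibitem[Ode]{Ode} A.~Odesskii, Set-theoretical solutions to the Yang--Baxter relation from factorization of matrix polynomials and $\theta$-functions, arXiv:math/0205051.

\bibitem[Ves]{Ves} A.~P.~Veselov, Yang--Baxter maps and integrable dynamics, arXiv:math/0205335.

\end{thebibliography}

\end{document}
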